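\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\def\Aut{\operatorname{Aut}}
\def\bAut{\mathbf{Aut}}
\def\aut{\mathfrak{aut}}
\def\Lie{\operatorname{Lie}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Pic{\operatorname{Pic}}
\def\GL{\operatorname{GL}}
\def\gr{\operatorname{gr}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\aff{\mathrm{aff}}
\def\ant{\mathrm{ant}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cJ{{\mathcal J}}
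\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\bV{{\mathbf V}}
\def\fg{{\mathfrak g}}
\def\fd{{\mathfrak d}}
\def\fv{{\mathfrak v}}

\title{The inverse problem for automorphism supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex algebraic supergroup is the automorphism supergroup of a smooth proper supervariety of positive odd dimension if and only if its parity automorphism is the conjugation by an element of order two. For an affine supergroup, the supervariety can be chosen projective and of even dimension one. In particular, every connected algebraic supergroup occurs as a connected automorphism supergroup, although not always of a projective supervariety. As an application of the construction, we realize every finite-dimensional complex Lie superalgebra as the superalgebra of all vector fields on a compact complex supermanifold.
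\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a proper variety form a locally algebraic group (\cite{MO}), and those of a compact complex manifold form a complex Lie group (\cite{BM}). The inverse problem asks which groups arise in this way; see \cite[Question 1.1]{FlorenceLinear}, and \cite{BS} for its history.

For smooth complex projective varieties, the answer is known for large classes of groups. Every connected algebraic group is the identity component of an automorphism group (\cite{BrionAut}), and every linear algebraic group is a full automorphism group (\cite{FlorenceLinear}). On the other hand, an abelian variety is a full automorphism group if and only if it has finitely many group automorphisms (\cite{LM}; see \cite{BB, FlorenceAbelian} for other fields).

The two direct theorems have been extended to supergeometry. The automorphism functor $\bAut(X)$ of a proper superscheme is a locally algebraic supergroup by Zubkov \cite{Zubkov}, and a compact complex supermanifold has an automorphism Lie supergroup by Bergner and Kalus \cite{BK}. In both cases the Lie superalgebra is the superalgebra $\fv(X)$ of all vector fields. These objects have been computed for particular spaces, such as flag supermanifolds (\cite{VishFlag}), $\Pi$-symmetric super-Grassmannians (\cite{VB}) and certain supermanifolds over $\P^1$ (\cite{BK}). To our knowledge, however, the inverse problem has remained open, even for affine supergroups.

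\begin{question}\label{question:main}
Which algebraic supergroups are of the form $\bAut(X)$ for a smooth proper supervariety $X$ of positive odd dimension? Which Lie superalgebras are of the form $\fv(X)$ for a compact complex supermanifold $X$?
\end{question}

We answer both parts of Question \ref{question:main}. Let $G$ be an algebraic supergroup, with underlying algebraic group $G_\ev$ and Lie superalgebra $\fg=\fg_0\oplus\fg_1$. A \emph{parity element} of $G$ is a central element of $G_\ev$, of order exactly two, acting on $\fg_1$ by $-1$. Such elements are familiar from Deligne's work on tensor categories \cite{Deligne}. If $G=\bAut(X)$, then changing the sign of the odd functions on $X$ gives a parity element. There is no other obstruction.

\begin{theorem}[Theorem \ref{thm:classification}]\label{main:full}
An algebraic supergroup $G$ is isomorphic to $\bAut(X)$, for a smooth proper supervariety $X$ of positive odd dimension, if and only if $G$ has a parity element. If this holds and $G$ is affine, then $X$ can be chosen projective and of even dimension one.
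\end{theorem}

In particular, the classical restriction on abelian varieties disappears: every abelian variety is the full automorphism supergroup of a smooth proper supervariety. For identity components there is no obstruction at all. However, the projectivity in Brion's theorem does not carry over. Write $(G_\ev)_\aff$ for the largest connected affine subgroup of $G_\ev$.

\begin{theorem}[Corollary \ref{coro:connected} and Proposition \ref{prop:nonprojective}]\label{main:connected}
Let $G$ be a connected algebraic supergroup.
\begin{enumerate}
\item There is a smooth proper supervariety $X$ with $\bAut^0(X)\simeq G$.
\item If $[\fg_1,\fg_1]\subset\Lie((G_\ev)_\aff)$, then $X$ can be chosen projective.
\item If $G_\ev$ is an abelian variety and $[\fg_1,\fg_1]\neq0$, then $X$ cannot be projective.
\end{enumerate}
\end{theorem}

The obvious space on which $G$ acts is a homogeneous bundle $G\times^{G_\ev}F$. It is of no direct use, since it is the product of $F$ with a purely odd affine space, and so has too many automorphisms. We glue two homogeneous bundles over an open cover of a curve $C$, in such a way that the odd tangent bundle becomes polystable of positive slope along $C$. This positivity removes all unwanted odd vector fields, and forces an automorphism to be determined by its linear part. The gluing map also records a finite collection of tensors, which the linear part must preserve. The outcome is Theorem \ref{thm:transfer}, which reduces the inverse problem to a problem on ordinary vector bundles. It applies to non-algebraic groups as well, and gives the following.

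\begin{theorem}[Theorem \ref{thm:Lie}]\label{main:Lie}
Every finite-dimensional complex Lie superalgebra is isomorphic to $\fv(X)$ for a compact connected complex supermanifold $X$.
\end{theorem}

Two refinements are not settled here.

\begin{question}
Which non-affine algebraic supergroups are automorphism supergroups of smooth \emph{projective} supervarieties? Which non-algebraic Lie supergroups, rather than Lie superalgebras, are realized by compact complex supermanifolds?
\end{question}

\subsection*{Outline}
Section \ref{section:preliminaries} collects the facts we use on supergroups, non-split supermanifolds and bundles on curves. Section \ref{section:main} contains the gluing construction and the proofs of Theorems \ref{main:full} and \ref{main:connected}. Theorem \ref{main:Lie} is proved in Section \ref{section:application}.

\subsection*{Notation}
The ground field is $\C$. Supermanifolds are complex analytic and connected. A \emph{supervariety} is a connected separated superscheme of finite type, and is always assumed smooth. The underlying manifold or variety is called the \emph{body}. A supervariety is proper if and only if its body is, and it is called \emph{projective} if it has a closed embedding into some $\P^{m|n}$. Algebraic groups and supergroups are of finite type, but need not be affine or connected. We write $\Aut(X)$ for the group of $\C$-points of $\bAut(X)$. For a vector bundle $\cN$ on $M$, we denote by $\Pi\cN=(M,\bigwedge\cN^\vee)$ the associated split supermanifold. In expressions such as $\Pi\fg_1$ and $F\times\fg_1$, we regard $\fg_1$ as an ordinary vector space. Representations are finite-dimensional.

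\section{Preliminaries}\label{section:preliminaries}

\subsection{Supergroups and homogeneous bundles}\label{subsection:supergroups}

\begin{theorem}[\cite{Zubkov}, \cite{BK}]\label{thm:representability}
If $X$ is a proper supervariety, then $\bAut(X)$ is a locally algebraic supergroup. If $X$ is a compact supermanifold, then there is a complex Lie supergroup $\bAut(X)$ acting universally on $X$. In both cases the underlying group is $\Aut(X)$ and the Lie superalgebra is $\fv(X)$.
\end{theorem}

Let $G$ be a complex Lie supergroup or a locally algebraic supergroup, and put $K=G_\ev$. The assignment $G\mapsto(K,\fg)$ is an equivalence onto the corresponding category of Harish-Chandra pairs (\cite{VishHC}, \cite[\S12]{MZ}). Since group schemes over $\C$ are reduced, a homomorphism of locally algebraic supergroups is therefore an isomorphism as soon as it is bijective on $\C$-points and on the odd parts of the Lie superalgebras.

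A point of $\Pi\fg_1$ with values in a superalgebra has nilpotent coordinates, so its exponential is defined. This gives a morphism $\exp\colon\Pi\fg_1\to G$, equivariant for the conjugation by $K$. The morphism
\[
\Pi\fg_1\times K\longrightarrow G,\qquad(\theta,k)\longmapsto\exp(\theta)k
\]
is an isomorphism, because it is so on the bodies and on the odd tangent bundles. We can thus write
\begin{equation}\label{eqn:product}
\exp(\theta)\exp(\theta')=\exp\bigl(s(\theta,\theta')\bigr)\,h(\theta,\theta'),
\end{equation}
with $h$ taking values in $K$. Modulo terms of degree at least two, $s(\theta,\theta')=\theta+\theta'$ and $h(\theta,\theta')=1$.

If $K$ acts on a supermanifold $W$, then $G$ acts on the homogeneous bundle $G\times^KW$, whose points are the classes $[g,w]=[gk^{-1},kw]$. The map
\begin{equation}\label{eqn:chart}
\Pi\fg_1\times W\longrightarrow G\times^KW,\qquad(\theta,w)\longmapsto[\exp(\theta),w]
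\end{equation}
is an isomorphism, equivariant for the diagonal action of $K$.

\subsection{The retract and Green's class}\label{subsection:retract}

The material of this subsection goes back to Green \cite{Green}; see also \cite{Onishchik}. Let $X$ be a supermanifold with body $M$, and let $\cJ\subset\cO_X$ be the ideal generated by the odd functions. The \emph{odd tangent bundle} is $\cN=(\cJ/\cJ^2)^\vee$, and $\gr_\cJ\cO_X=\bigwedge\cN^\vee$. Thus we have a homomorphism
\[
\gr\colon\Aut(X)\longrightarrow\Aut(M,\cN)
\]
to the group of automorphisms of $M$ equipped with a linear lift to $\cN$.

Let $\cT_p$ be the sheaf of superderivations of degree $p$ of $\bigwedge\cN^\vee$. Then $\cT_{-1}=\cN$, and for $p\geq0$ the restriction to $\cO_M$, called the \emph{symbol}, gives an exact sequence
\begin{equation}\label{eqn:symbol}
0\longrightarrow{\textstyle\bigwedge^{p+1}}\cN^\vee\otimes\cN\longrightarrow\cT_p\longrightarrow{\textstyle\bigwedge^{p}}\cN^\vee\otimes T_M\longrightarrow0.
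\end{equation}

Choose local isomorphisms between $X$ and $\Pi\cN$ which induce the identity on associated graded sheaves. On overlaps they differ by automorphisms of the form $\id+\delta+(\text{terms of higher degree})$, with $\delta$ a section of $\cT_2$. These sections form a cocycle. Its class
\[
\omega(X)\in H^1(M,\cT_2)
\]
does not depend on the choices, and hence is fixed by the image of $\gr$. This is the first-order part of the known criterion for lifting automorphisms from $\Pi\cN$ to $X$; see \cite{VB} and the references there.

\begin{lemma}\label{lemma:leading}
Suppose that $H^0(M,\cT_p)=0$ for all $p\geq1$. Then $\gr$ is injective, and taking the terms of degree $0$ and $-1$ gives injections $\fv(X)_0\hookrightarrow H^0(M,\cT_0)$ and $\fv(X)_1\hookrightarrow H^0(M,\cN)$.
\end{lemma}

\begin{proof}
If $\varphi\neq\id$ and $\gr\varphi=\id$, then the leading term of $\varphi^*-\id$ for the $\cJ$-adic filtration is a nonzero global section of some $\cT_p$ with $p\geq2$. Likewise, the leading term of a nonzero even (resp.\ odd) vector field is a nonzero global section of some $\cT_p$ with $p\geq-1$ even (resp.\ odd).
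\end{proof}

\subsection{Algebraic groups}

Let $K$ be an algebraic group. By the theorems of Chevalley and Rosenlicht (see \cite{BrionStructure}), $K^0/K_\aff$ is an abelian variety and $K^0=K_\ant K_\aff$, where $K_\ant$ is a connected subgroup on which every regular function is constant. Moreover, $K=K^0\Gamma$ for a finite subgroup $\Gamma$ (\cite[Theorem 1.1]{BrionExt}). Taking $H=K_\aff\Gamma\langle\epsilon\rangle$, we obtain the following.

\begin{lemma}\label{lemma:affine subgroup}
Let $\epsilon\in K$ be a central element of order two. There is a closed affine subgroup $H\subset K$, containing $K_\aff$ and $\epsilon$, such that $K/H$ is an abelian variety isogenous to $K^0/K_\aff$, on which $K_\ant$ acts transitively.
\end{lemma}

\subsection{Stable bundles on a curve}

\begin{lemma}\label{lemma:curve}
Let $C$ be a smooth projective curve of genus $g\geq3$.
\begin{enumerate}
\item There is a line bundle $L_0$ of degree $2$ with $H^0(C,L_0)=0$, and an extension
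\[
0\longrightarrow\cO_C\longrightarrow\cE_0\longrightarrow L_0\longrightarrow0
\]
with $\cE_0$ stable. In particular, $H^0(C,\cE_0)=\C$.
\item There are infinitely many line bundles of degree $1$ without nonzero sections.
\end{enumerate}
\end{lemma}

\begin{proof}
A general line bundle of degree less than $g$ has no nonzero section. This gives (2) and the bundle $L_0$. If an extension has a line subbundle of degree at least $1$, then it splits over $L_0(-c)\subset L_0$ for some $c\in C$. Its class then lies in the kernel of $H^1(C,L_0^{-1})\to H^1(C,L_0^{-1}(c))$, which has dimension at most one. As $c$ varies, these kernels sweep out a set of dimension at most $2$, whereas $h^1(C,L_0^{-1})=g+1$.
\end{proof}

Recall also that tensor products of semistable bundles on $C$ are semistable (\cite[Theorem 3.1.4]{HL}). Hence so are exterior powers.

\section{Main results}\label{section:main}

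We first describe the data which will be stored in the class $\omega(X)$.

\begin{definition}\label{definition:structure}
A \emph{tensor structure} $\bV$ on a compact connected complex manifold $F$ consists of holomorphic vector bundles $\cV_0,\ldots,\cV_r$, at least four of which are nonzero, and of the following \emph{structure maps}:
\begin{itemize}
\item finitely many linear maps $\lambda\colon\cV_i\to\cV_j$, with $j\neq i$ and $j\neq0$;
\item trilinear maps $\mu\colon\cV_i\otimes\cV_j\otimes\cV_k\to\cV_l$, with $i,j,k,l$ pairwise distinct and $l\neq0$, at most one for each pair $(\{i,j,k\},l)$;
\item a map $q\colon\cV_1\otimes\cV_2\to T_F$, possibly zero, called the \emph{anchor}.
\end{itemize}
An \emph{automorphism} of $\bV$ is an automorphism $\phi$ of $F$ with linear lifts $\Phi_i$ to the $\cV_i$ which preserve all structure maps, the action on $T_F$ being $d\phi$. These form a group $\Aut(\bV)$. Similarly, $\aut(\bV)$ is the Lie algebra of vector fields on $F$ with linear lifts to the $\cV_i$, along which all structure maps have zero Lie derivative.
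\end{definition}

\begin{setup}\label{setup}
Let $G$ be a complex Lie supergroup and $K=G_\ev$. Let $\bV$ be a tensor structure on $F$ with a holomorphic action of $K$ by automorphisms. Assume that $\cV_0=F\times\fg_1$ with the diagonal action, and that $q$ is the composition of a $K$-equivariant map
\[
\tilde q\colon\cV_1\otimes\cV_2\longrightarrow F\times\fg_0
\]
with the infinitesimal action $F\times\fg_0\to T_F$. Let $C$ be a smooth projective curve of genus at least $3$, and put $M=F\times C$.
\end{setup}

For a supermanifold $X$ with body $M$, we denote by $\Aut_C(X)$ the group of automorphisms which induce on $M$ a map of the form $\phi\times\id_C$.

\begin{theorem}\label{thm:transfer}
In Setup \ref{setup}, there is a supermanifold $X$ with body $M$ and an action of $G$ on $X$ such that the following hold.
\begin{enumerate}
\item\label{item:odd} We have $H^0(X,\cO_X)=\C$, and $\fg_1\to\fv(X)_1$ is bijective.
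\item\label{item:even} The natural maps $K\to\Aut(\bV)$ and $\fg_0\to\aut(\bV)$ factor as
\[
K\longrightarrow\Aut_C(X)\hookrightarrow\Aut(\bV),\qquad\fg_0\longrightarrow\fv(X)_0\hookrightarrow\aut(\bV),
\]
where the first arrows are given by the action and the second are injective.
\item\label{item:parity} If $\epsilon\in K$ acts trivially on $F$ and by $-1$ on every $\cV_i$, then it acts on $X$ by changing the sign of the odd functions.
\item\label{item:algebraic} If $F$ is projective and all the data are algebraic, then $X$ is a proper supervariety with an algebraic action of $G$. If, in addition, $\tilde q=0$ and $[\fg_1,\fg_1]$ acts trivially on $F$, then $X$ is projective.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: removing the linear maps.}
Let $\lambda\colon\cV_i\to\cV_j$ be a linear structure map. Choose distinct indices $a,b\notin\{i,j\}$ with $\cV_a,\cV_b\neq0$. Add a new member $\cV=\cV_a\otimes\cV_b\otimes\cV_j$ to the family of bundles, and replace $\lambda$ by the two trilinear maps
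\[
\id\colon\cV_a\otimes\cV_b\otimes\cV_j\to\cV,\qquad\id\otimes\id\otimes\lambda\colon\cV_a\otimes\cV_b\otimes\cV_i\to\cV.
\]
An automorphism preserving the first acts on $\cV$ by $\Phi_a\otimes\Phi_b\otimes\Phi_j$. It then preserves the second if and only if $\Phi_j\lambda=\lambda\Phi_i$. So this operation changes neither $\Aut(\bV)$ nor $\aut(\bV)$, and it respects all hypotheses of the theorem. We may thus assume that there are no linear structure maps.

\smallskip
\emph{Step 2: construction of $X$.}
Take $L_0$ and $\cE_0$ as in Lemma \ref{lemma:curve}. Choose pairwise non-isomorphic line bundles $L_1,\ldots,L_r$ of degree $1$ without nonzero sections, and put $\cE_i=L_i$ for $i\geq1$. Then $\cE_0,\ldots,\cE_r$ are pairwise non-isomorphic stable bundles of slope $1$. Define bundles on $M$ by
\[
\cW=\bigoplus_{i=0}^r\cV_i\boxtimes L_i,\qquad\cN=\bigoplus_{i=0}^r\cN_i,\qquad\cN_i=\cV_i\boxtimes\cE_i.
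\]
The group $K$ acts on $W=\Pi\cW$. Cover $C$ by two affine open subsets $C'$ and $C''$, with intersection $C^*$. Let $W',W'',W^*$ be the parts of $W$ over these subsets, and put
\[
X'=G\times^KW',\qquad X''=G\times^KW'',\qquad X^*=G\times^KW^*.
\]
We shall define two $G$-equivariant automorphisms $\alpha,\beta$ of $X^*$, both inducing the identity on the body.

Let $f\in\Gamma(C^*,L_0^{-1})$ be an algebraic cocycle defining $\cE_0$. The projection of $\cW$ to $\cV_0\boxtimes L_0$, followed by the multiplication by $f$, gives a $K$-equivariant morphism $\xi\colon W^*\to\Pi\fg_1$. Put
\[
\alpha[g,w]=[g\exp(\xi(w)),w].
\]
This is well defined because $\exp(\xi(kw))=k\exp(\xi(w))k^{-1}$. Its inverse is obtained by replacing $\xi$ by $-\xi$.

A line bundle of negative degree on $C$ has nonzero first cohomology. For each structure map $\mu\colon\cV_i\otimes\cV_j\otimes\cV_k\to\cV_l$, and for the anchor, we can therefore choose algebraic cocycles
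\[
\eta_\mu\in\Gamma(C^*,L_i^{-1}L_j^{-1}L_k^{-1}L_l),\qquad\eta_q\in\Gamma(C^*,L_1^{-1}L_2^{-1})
\]
with nonzero classes. The tensor $\mu\boxtimes\eta_\mu$ is a section of $\bigwedge^3\cW^\vee\otimes\cW$. It thus defines a vector field $\delta_\mu$ of degree $2$ on $W^*$, with zero symbol. Next, choose a basis of $\fg_0$, let $\tilde q_a$ be the components of $\tilde q$, and let $\zeta_a$ be the vector fields on $W$ generated by the basis vectors. Each $\tilde q_a\boxtimes\eta_q$ is a function of degree $2$ on $W^*$, and we put
\[
\delta_q=\sum_a(\tilde q_a\boxtimes\eta_q)\,\zeta_a,\qquad\delta=\delta_q+\sum_\mu\delta_\mu.
\]
Since the maps $\mu$ and $\tilde q$ are equivariant, $\delta$ is $K$-invariant. It is even and nilpotent, so $\exp(\delta)$ defines a $K$-equivariant automorphism $\gamma$ of $W^*$. Put $\beta[g,w]=[g,\gamma(w)]$.

We define $X$ by gluing $X'$ to $X''$ along $X^*$ by $\beta\circ\alpha$. It has body $M$, and $G$ acts on it. Statement (\ref{item:parity}) is clear in the charts \eqref{eqn:chart}.

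\smallskip
\emph{Step 3: the odd tangent bundle and the class $\omega(X)$.}
In the charts \eqref{eqn:chart}, and with the notation of \eqref{eqn:product}, we have
\begin{equation}\label{eqn:gluing}
\alpha(\theta,w)=\bigl(s(\theta,\xi(w)),\ h(\theta,\xi(w))\cdot w\bigr),\qquad\beta(\theta,w)=(\theta,\gamma(w)).
\end{equation}
The linear part of $\beta\circ\alpha$ is therefore $\alpha_0(\theta,w)=(\theta+\xi(w),w)$. This is the transition map of $\cN$. Hence $\cN$ is the odd tangent bundle of $X$, and $K$ acts on it through its action on the $\cV_i$.

The torus $(\C^\times)^{r+1}$ which scales the summands $\cN_i$ decomposes $\cT_2$ according to multidegrees in $\Z e_0\oplus\cdots\oplus\Z e_r$, where $\cN_i^\vee$ has multidegree $e_i$. The class $\omega(X)$ is represented, up to sign, by the term of degree $2$ of $\beta\circ(\alpha\circ\alpha_0^{-1})$. This term is $\delta+\delta'$, where $\delta$ is extended by zero on the coordinates $\theta$, and $\delta'$ is the term of degree $2$ of $\alpha\circ\alpha_0^{-1}$. By \eqref{eqn:gluing}, both $\alpha$ and $\alpha_0$ commute with the scaling of $\cN_1,\ldots,\cN_r$. Thus the multidegrees of $\delta'$, $\delta_q$ and the $\delta_\mu$ are
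\[
2e_0,\qquad e_1+e_2,\qquad e_i+e_j+e_k-e_l,
\]
and these are pairwise distinct by Definition \ref{definition:structure}.

The summand of $\cT_2$ of multidegree $e_i+e_j+e_k-e_l$ is the bundle of linear maps $\cN_i\otimes\cN_j\otimes\cN_k\to\cN_l$. The corresponding component of $\omega(X)$ restricts on a curve $\{x\}\times C$ to
\begin{equation}\label{eqn:component}
\mu_x\otimes\bar\eta_\mu,\qquad\text{where }\bar\eta_\mu\in H^1(C,\cE_i^\vee\otimes\cE_j^\vee\otimes\cE_k^\vee\otimes\cE_l)
\end{equation}
is the image of the class of $\eta_\mu$. We claim that $\bar\eta_\mu\neq0$. This is clear if none of the indices is $0$. Otherwise, since $l\neq0$, we may assume that $i=0$. The line bundle $L=L_j^{-1}L_k^{-1}L_l$ has degree $-1$, so the exact sequence
\[
0\longrightarrow L_0^{-1}\otimes L\longrightarrow\cE_0^\vee\otimes L\longrightarrow L\longrightarrow0
\]
shows that $H^1(C,L_0^{-1}\otimes L)\to H^1(C,\cE_0^\vee\otimes L)$ is injective, as required. Similarly, the symbol of the component of multidegree $e_1+e_2$ restricts on $\{x\}\times C$ to
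\begin{equation}\label{eqn:component anchor}
q_x\otimes[\eta_q],\qquad\text{with }[\eta_q]\neq0.
\end{equation}

\smallskip
\emph{Step 4: proof of (\ref{item:odd}).}
On every curve $\{x\}\times C$, the bundle $\cN$ is polystable of slope $1$, and $T_M$ is the sum of $T_C$ and a trivial bundle. Hence, for $p\geq1$, the restrictions of $\bigwedge^p\cN^\vee$ and of the two outer terms of \eqref{eqn:symbol} are sums of semistable bundles of negative slope. These three bundles have therefore no nonzero sections on $M$. It follows that $H^0(X,\cO_X)=\C$ and that Lemma \ref{lemma:leading} applies. In particular, $\fv(X)_1$ injects into
\[
H^0(M,\cN)=\bigoplus_{i=0}^rH^0(F,\cV_i)\otimes H^0(C,\cE_i)=\fg_1.
\]
On the other hand, $X'$ projects equivariantly onto $G/K$, whose tangent space at the base point is $\fg_1$. So $\fg_1\to\fv(X)_1$ is injective, and hence bijective.

\smallskip
\emph{Step 5: proof of (\ref{item:even}).}
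Let $\varphi\in\Aut_C(X)$ induce $\phi\times\id_C$ on $M$. For each $x\in F$, the map $\gr\varphi$ gives an isomorphism of bundles on $C$
\[
\bigoplus_i(\cV_i)_x\otimes\cE_i\longrightarrow\bigoplus_i(\cV_i)_{\phi(x)}\otimes\cE_i.
\]
By stability, $\Hom(\cE_i,\cE_j)$ is $\C$ if $i=j$ and zero otherwise. Therefore $\gr\varphi=\bigoplus_i\Phi_i\boxtimes\id$ for linear lifts $\Phi_i$ of $\phi$ to the $\cV_i$. In particular, $\gr\varphi$ preserves multidegrees, and so fixes each component of $\omega(X)$. It acts trivially on the nonzero second factors in \eqref{eqn:component} and \eqref{eqn:component anchor}. Consequently it carries $\mu_x$ to $\mu_{\phi(x)}$ and $q_x$ to $q_{\phi(x)}$, which means that $(\phi,(\Phi_i))\in\Aut(\bV)$. The resulting homomorphism $\Aut_C(X)\to\Aut(\bV)$ is injective by Lemma \ref{lemma:leading}, and is compatible with the action of $K$ by Step 3.

Since $H^0(C,T_C)=0$, every vector field on $M$ comes from $F$. Thus the flow of an even vector field on $X$, which exists by Theorem \ref{thm:representability}, lies in $\Aut_C(X)$. By the previous paragraph, the term of degree $0$ of this field is induced by a unique element of $\aut(\bV)$. This defines $\fv(X)_0\to\aut(\bV)$, which is again injective by Lemma \ref{lemma:leading}.

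\smallskip
\emph{Step 6: proof of (\ref{item:algebraic}).}
For algebraic data, the charts, the gluing and the action are algebraic, and the body is projective. This gives the first assertion.

Suppose that $\tilde q=0$ and that $[\fg_1,\fg_1]\subset\Lie(K_F)$, where $K_F$ is the kernel of the action on $F$. Then $(K_F,\Lie(K_F)\oplus\fg_1)$ is the Harish-Chandra pair of a subsupergroup of $G$. Applying \eqref{eqn:product} to it, we see that $h$ takes values in $K_F$. Moreover, $\delta$ annihilates $\cO_M$. By \eqref{eqn:gluing}, the projections of $X'$ and $X''$ to $M$ now glue to a finite morphism $X\to M$. Choose a very ample line bundle $L$ on $M$ such that the coherent $\cO_M$-module $\cO_X\otimes L$ is globally generated. Its even and odd global sections embed $X$ into some $\P^{m|n}$.
\end{proof}

\subsection{Classification theorem}

It remains to find tensor structures with prescribed automorphisms. If $\epsilon$ is a central element of order two in a group $H$, we call an $H$-module \emph{$\epsilon$-odd} if $\epsilon$ acts on it by $-1$. The next lemma is a variant of Chevalley's description of a linear algebraic group as a stabilizer of tensors; compare \cite{GP} and \cite{FlorenceLinear}. We give a proof because only $\epsilon$-odd modules are allowed.

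\begin{lemma}\label{lemma:linear}
Let $H$ be an affine algebraic group, $\epsilon\in H$ a central element of order two, and $V_0,V_1,V_2$ three $\epsilon$-odd $H$-modules. They can be completed to a tensor structure on a point, consisting of $\epsilon$-odd modules $V_0,\ldots,V_r$ and equivariant maps, whose automorphism group is $H$.
\end{lemma}

\begin{proof}
Let $U_+\oplus U_-$ be the eigenspace decomposition of a faithful $H$-module under $\epsilon$. Then $U_-\neq0$, and
\[
U=V_0\oplus V_1\oplus V_2\oplus U_-\oplus(U_-\otimes U_+)
\]
is faithful and $\epsilon$-odd. We regard $H$ as a closed subgroup of $\GL(U)$ containing $-1$.

The ideal of polynomials on $\End(U)$ vanishing on $H$ is stable under $x\mapsto-x$, so it is spanned by even and odd polynomials. An even polynomial may be replaced by its products with all matrix entries, without changing its zero set in $\GL(U)$. Hence $H$ is cut out in $\GL(U)$ by odd polynomials of degree at most $d_0$, for some odd $d_0$. Let $P$ be the space of all odd polynomials of degree at most $d_0$, on which $\GL(U)$ acts by $(g\cdot p)(x)=p(xg)$. The image $R$ of $P$ in $\C[H]$ is an $\epsilon$-odd $H$-module.

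As members of the structure we take $V_0,V_1,V_2$, the powers $U^{\otimes d}$ for odd $d\leq d_0$, two further copies $U',U''$ of $U$, and $R$. As structure maps we take:
\begin{itemize}
\item the inclusions of $V_0,V_1,V_2$ into $U$, and the identifications $U'\to U$ and $U''\to U$;
\item the identifications $U'\otimes U''\otimes U^{\otimes d}\to U^{\otimes(d+2)}$, for odd $d<d_0$;
\item for odd $d\leq d_0$, and for $\ell_1,\ldots,\ell_d$ in a fixed basis of $U^\vee$, the linear map
\[
U^{\otimes d}\longrightarrow R,\qquad u_1\otimes\cdots\otimes u_d\longmapsto\bigl(x\mapsto\ell_1(xu_1)\cdots\ell_d(xu_d)\bigr).
\]
\end{itemize}
The group $H$ acts faithfully on this structure.

Conversely, let an automorphism act on $U$ by $g\in\GL(U)$. The first two families of maps show that it acts by $g$ on $U'$ and $U''$, by the restrictions of $g$ on $V_0,V_1,V_2$, and by $g^{\otimes d}$ on $U^{\otimes d}$. The third shows that it acts on $R$ by $p|_H\mapsto(g\cdot p)|_H$, for $p\in P$. In particular, $p|_H=0$ implies $p(g)=(g\cdot p)(1)=0$. Thus $g\in H$, and the automorphism is the one defined by $g$.
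\end{proof}

\begin{proposition}\label{prop:structure}
Let $G$ be an algebraic supergroup with a parity element $\epsilon$, and put $K=G_\ev$. There is an algebraic tensor structure $\bV$ as in Setup \ref{setup}, on an abelian variety $B$ isogenous to $K^0/K_\aff$, with the following properties.
\begin{enumerate}
\item\label{item:structure1} Both $K_\aff$ and $\epsilon$ act trivially on $B$, and $\epsilon$ acts by $-1$ on every $\cV_i$.
\item\label{item:structure2} The homomorphism $K\to\Aut(\bV)$ is bijective.
\item\label{item:structure3} If $\bV'$ is obtained from $\bV$ by replacing $\tilde q$ and $q$ by zero, then $\fg_0\to\aut(\bV')$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $H$ as in Lemma \ref{lemma:affine subgroup}, and let $o$ be the base point of $B=K/H$. Let $V_1$ be any nonzero $\epsilon$-odd $H$-module, and apply Lemma \ref{lemma:linear} to
\[
V_0=\fg_1,\qquad V_1,\qquad V_2=V_1^\vee\otimes\fg_0.
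\]
Put $\cV_i=K\times^HV_i$, with the induced structure maps. Since $\fg_1$ and $\fg_0$ are $K$-modules, we have $\cV_0=B\times\fg_1$ and $K\times^H\fg_0=B\times\fg_0$. We define $\tilde q$ by the contraction $V_1\otimes V_2\to\fg_0$, so that the anchor $q$ is surjective. Property (\ref{item:structure1}) holds because $K_\aff$ and $\langle\epsilon\rangle$ are normal in $K$ and contained in $H$. The maps in (\ref{item:structure2}) and (\ref{item:structure3}) are injective because $H$ acts faithfully on $\bigoplus_iV_i$.

Let $(\phi,(\Phi_i))\in\Aut(\bV)$; it is algebraic since $B$ is projective. After composing with an element of $K$, we may assume that $\phi(o)=o$. By Lemma \ref{lemma:linear}, after composing with an element of $H$, we may also assume that every $\Phi_i$ is the identity at $o$. The surjectivity of $q$ then gives $d\phi_o=\id$. As $B$ is an abelian variety, this forces $\phi=\id$. Now
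\[
K_\ant\longrightarrow\End(V_i),\qquad k\longmapsto(k^{-1}\Phi_ik)_o
\]
is a regular map, hence is constant. Since $K_\ant$ is transitive on $B$, we get $\Phi_i=\id$. This proves (\ref{item:structure2}).

Let $v\in\aut(\bV')$. After subtracting an element of $\fg_0$, and then an element of $\Lie(H)$, we may assume that $v$ vanishes at $o$ and on the fibers over $o$. A vector field on $B$ with a zero is trivial, so $v$ is a family of endomorphisms of the $\cV_i$. These vanish by the same argument with $K_\ant$, which proves (\ref{item:structure3}).
\end{proof}

\begin{theorem}\label{thm:classification}
For an algebraic supergroup $G$, with $K=G_\ev$, the following are equivalent:
\begin{enumerate}
\item $G\simeq\bAut(X)$ for a proper supervariety $X$ of positive odd dimension.
\item $G$ has a parity element.
\end{enumerate}
In this case one can choose $X$ with $H^0(X,\cO_X)=\C$ and with body $B\times C$, where $C$ is a curve and $B$ is an abelian variety isogenous to $K^0/K_\aff$. If $G$ is affine, then $X$ can be chosen projective, with body $C$.
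\end{theorem}

\begin{proof}
Assume (1). The automorphism of $X$ which changes the sign of the odd functions has order two. It commutes with $\Aut(X)$ and acts by $-1$ on odd vector fields. Hence it is a parity element.

Assume (2), and take $B$ and $\bV$ from Proposition \ref{prop:structure}. Let $C$ be a very general curve of genus greater than $\max(2,\dim B)$, so that $\Aut(C)$ is trivial and the Jacobian of $C$ is simple. All morphisms $C\to B$ and $B\to C$ are then constant. Therefore every automorphism of $B\times C$ has the form $\phi\times\id_C$.

Let $X$ be the proper supervariety given by Theorem \ref{thm:transfer}. By the choice of $C$, we have $\Aut(X)=\Aut_C(X)$. The composition $K\to\Aut(X)\hookrightarrow\Aut(\bV)$ is bijective, so $K\to\Aut(X)$ is bijective. The map $\fg_1\to\fv(X)_1$ is bijective as well. By \S\ref{subsection:supergroups}, the homomorphism $G\to\bAut(X)$ is an isomorphism.

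If $G$ is affine, then $B$ is a point. In this case $q=0$, so we may take $\tilde q=0$, and $X$ is projective by Theorem \ref{thm:transfer}(\ref{item:algebraic}).
\end{proof}

\begin{example}
The supergroups $\GL(m|n)$ and $\mathrm{OSp}(m|2n)$, with $m,n\geq1$, contain the parity element $\mathrm{diag}(1,-1)$. Each of them is thus the automorphism supergroup of a projective supervariety of even dimension one. In the queer supergroup $\mathrm Q(n)$, the center of the underlying group $\GL_n$ acts trivially on the odd part. Hence $\mathrm Q(n)$ is not the automorphism supergroup of any proper supervariety. Finally, every point of order two on an abelian variety is a parity element. So the square of an elliptic curve is the automorphism supergroup of a proper supervariety, although by \cite{LM} it is not the automorphism group of a smooth projective variety.
\end{example}

\begin{corollary}\label{coro:connected}
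Let $G$ be a connected algebraic supergroup, with $K=G_\ev$. Then $G\simeq\bAut^0(X)$ for a proper supervariety $X$. If $[\fg_1,\fg_1]\subset\Lie(K_\aff)$, then $X$ can be chosen projective.
\end{corollary}

\begin{proof}
Let $\widehat G$ be the supergroup with Harish-Chandra pair $(K\times\{\pm1\},\fg)$, where $\{\pm1\}$ acts on $\fg_1$ by scalars. It has a parity element, and its identity component is $G$. The first statement follows from Theorem \ref{thm:classification}.

For the second, apply Theorem \ref{thm:transfer} to $\widehat G$ and to the structure $\bV'$ of Proposition \ref{prop:structure}(\ref{item:structure3}). Since $K_\aff$ acts trivially on $B$, the resulting $X$ is projective. By Theorem \ref{thm:transfer}(\ref{item:odd}) and (\ref{item:even}), the map $\fg\to\fv(X)$ is bijective and $K\to\Aut(X)$ is injective. Hence $G\to\bAut^0(X)$ is an isomorphism.
\end{proof}

The assumption on $[\fg_1,\fg_1]$ cannot be dropped. The simplest counterexample has dimension $1|1$: take an elliptic curve $K$ acting trivially on $\fg_1=\C D$, with $[D,D]$ spanning $\Lie(K)$.

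\begin{proposition}\label{prop:nonprojective}
Let $X$ be a projective supervariety such that $A=\bAut^0(X)_\ev$ is an abelian variety. Then $[\fv(X)_1,\fv(X)_1]=0$.
\end{proposition}

\begin{proof}
We first check that $A$ acts on the body $M$ with finite stabilizers. An abelian subvariety fixing a point $x$ acts linearly, hence trivially, on each $\cO_{X,x}/\mathfrak m_x^n$. Its vector fields therefore vanish near $x$, and so on all of $X$. Thus this subvariety is trivial.

Let $X_+$ be the ordinary scheme with underlying space $M$ whose structure sheaf is the even part of $\cO_X$. The group $A$ acts on $X_+$, and the natural morphism $X\to X_+$ is equivariant. The transition functions of $\cO_X(1)$ are even, so they define a line bundle on $X_+$ which is ample on $M$. Its pullback by the action $A\times X_+\to X_+$ defines a morphism $X_+\to\Pic(A)$, equivariant for the action of $A$ on $\Pic(A)$ by translations. Since the orbit maps are finite, the image lies in a component $P$ consisting of ample classes. The action of $A$ on such a component is transitive with finite stabilizers. We have obtained an equivariant morphism $\psi\colon X\to P$.

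Suppose that the conclusion fails. By polarization, there is an odd vector field $D$ such that $\zeta=D^2\in\Lie(A)$ is nonzero. Choose an invariant, hence closed, $1$-form $\sigma$ on $P$ with $\sigma(\zeta)=1$. Since $D\circ\psi^*$ is a derivation with odd values, there is a homomorphism of algebras $\iota\colon\psi^{-1}\Omega_P^\bullet\to\cO_X$ with $\iota(f)=\psi^*f$ and $\iota(df)=D\psi^*f$. Put $\theta=\iota(\sigma)$, a global odd function. Writing locally $\sigma=\sum_sf_s\,dg_s$, we find
\[
D\theta=\iota(d\sigma)+\sum_s\psi^*f_s\cdot\zeta(\psi^*g_s)=\psi^*(\sigma(\zeta))=1.
\]
The even vector field $\theta D$ sends $\theta$ to $\theta\neq0$, so it is a nonzero element of $\Lie(A)$. But it induces the zero field on $M$, contrary to the finiteness of the stabilizers.
\end{proof}

\section{Application: Lie superalgebras of vector fields on compact supermanifolds}\label{section:application}

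Theorem \ref{thm:transfer} requires neither $G$ nor $F$ to be algebraic. We use this freedom to answer the second part of Question \ref{question:main}.

\begin{theorem}\label{thm:Lie}
For every finite-dimensional complex Lie superalgebra $\fg$, there is a compact supermanifold $X$ with $H^0(X,\cO_X)=\C$ and $\fv(X)\simeq\fg$.
\end{theorem}

A tensor structure on a point cannot distinguish a linear group from its Zariski closure. We will separate the two by means of a discrete group of automorphisms with prescribed derivatives at a fixed point.

\begin{lemma}\label{lemma:discrete}
Let $\Lambda$ be a free abelian group of finite rank, $Q$ a connected commutative affine algebraic group, and $\chi\colon\Lambda\to Q$ a homomorphism. There is a projective manifold $Y$ of dimension at least two, with an action of $\Lambda$ and a fixed point $y$, such that:
\begin{enumerate}
\item\label{item:discrete1} no nonzero vector field on $Y$ vanishes at $y$;
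\item\label{item:discrete2} $\chi$ factors through an algebraic homomorphism defined on the Zariski closure of the image of $\Lambda$ in $\GL(T_yY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\chi$ is trivial, take an abelian surface with the trivial action. If $(Y_1,y_1)$ and $(Y_2,y_2)$ work for $\chi_1$ and $\chi_2$, then their product works for $\chi_1\chi_2$. Since $Q$ is a product of copies of $\G_a$ and $\C^\times$, it is enough to treat $\Lambda=\Z$ with $Q=\G_a$ or $Q=\C^\times$.

For $Q=\G_a$, let $Y$ be the square of an elliptic curve, let $y$ be the origin, and let the generator act by $(a,b)\mapsto(a+b,b)$. The Zariski closure of $\Z$ in $\GL(T_yY)$ is $\G_a$, and every homomorphism $\Z\to\G_a$ extends to it.

For $Q=\C^\times$, we may assume that $t=\chi(1)\neq1$. Let $Z\subset\P^2$ be an irreducible nodal cubic, and identify its smooth locus with $\C^\times$. A general cubic through the points $1$ and $t$ is smooth and meets $Z$ transversally in nine points. Their blow-up $Y$ is a relatively minimal elliptic surface having $Z$ as a fiber. Take the exceptional curve over $1$ as the zero section. The translation by the section over $t$ is an automorphism of $Y$, which acts on the smooth locus of $Z$ as the multiplication by $t$ (see \cite[\S III.9 and \S\S IV.5--6]{Silverman}). It fixes the node $y$, and its derivative has eigenvalue $t$ on the tangent line to one branch. This eigenline defines the character required in (\ref{item:discrete2}).

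Finally, a vector field on $Y$ descends to a vector field on $\P^2$ vanishing at the nine points. The zero set of a nonzero vector field on $\P^2$ lies in the union of a line and a point, so it contains at most four points of $Z$. This proves (\ref{item:discrete1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Let $K$ be the connected and simply connected complex Lie group with Lie algebra $\fg_0$, and let $G$ be the Lie supergroup with Harish-Chandra pair $(K,\fg)$. By Theorem \ref{thm:transfer}, it suffices to construct $\bV$ as in Setup \ref{setup} such that $\fg_0\to\aut(\bV)$ is bijective.

Put $\fd=[\fg_0,\fg_0]$. The kernel $K'$ of the natural surjection $K\to\fg_0/\fd$ is connected, with Lie algebra $\fd$. Choose a cocompact lattice $\Lambda\subset\fg_0/\fd$, and let $H\subset K$ be its preimage. Then $H/K'=\Lambda$, and $B=K/H$ is a compact complex torus.

By Ado's theorem, there is a faithful $\fg_0$-module $V$ containing $\fg_1$. Let $\overline K$ be the Zariski closure of the image of $K$ in $\GL(V)$. By a theorem of Chevalley, its derived subgroup has Lie algebra $\fd$ (\cite[7.8 and 7.9]{Borel}). The homomorphism from $K$ to $Q=\overline K/[\overline K,\overline K]$ is trivial on $K'$, and so induces $\chi\colon\Lambda\to Q$. Take $(Y,y)$ as in Lemma \ref{lemma:discrete}, and let $\overline H$ be the Zariski closure of the image of $H$ in $\overline K\times\GL(T_yY)$. By Lemma \ref{lemma:discrete}(\ref{item:discrete2}) and the density of $H$, the homomorphism $\overline H\to\overline K\to Q$ factors through the second projection. Hence the kernel of this projection lies in $[\overline K,\overline K]\times\{1\}$. Since it contains the image of $K'$, we obtain
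\begin{equation}\label{eqn:kernel}
\ker\bigl(\Lie(\overline H)\to\End(T_yY)\bigr)=\fd.
\end{equation}

Apply Lemma \ref{lemma:linear} to the group $\overline H\times\{\pm1\}$ and the modules
\[
V_0=\fg_1,\qquad V_1=(T_yY)^\vee,\qquad V_2=\C,
\]
on which $\{\pm1\}$ acts by scalars. We get a tensor structure $V_0,\ldots,V_r$ on a point, whose infinitesimal automorphisms are exactly $\Lie(\overline H)$.

Let $\widetilde Y$ be the blow-up of $Y$ at $y$, with exceptional divisor $E$. By Lemma \ref{lemma:discrete}(\ref{item:discrete1}), it has no nonzero vector field. We have $V_1=H^0(E,\cO_E(-E))$. Define
\[
\cF=\bigl\{(a,b)\in(V_1\otimes\cO_{\widetilde Y})\oplus\cO_{\widetilde Y}(-E):\ a\text{ and }b\text{ have the same image in }\cO_E(-E)\bigr\}.
\]
This is the kernel of a surjection from a vector bundle onto a line bundle on a smooth divisor, so it is locally free. Consider the tensor structure on $\widetilde Y$ formed by the trivial bundles $V_i\otimes\cO_{\widetilde Y}$ with their constant structure maps, the bundle $\cF$, and the two components of the inclusion of sheaves
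\begin{equation}\label{eqn:inclusion}
\cF\hookrightarrow(V_1\otimes\cO_{\widetilde Y})\oplus(V_2\otimes\cO_{\widetilde Y}).
\end{equation}
The group $H$ acts on it by automorphisms, the action on $\widetilde Y$ being through $\Lambda$. Applying $K\times^H(-)$, we obtain a tensor structure $\bV$, with zero anchor, on the compact connected manifold
\[
F=K\times^H\widetilde Y\longrightarrow B.
\]
It satisfies Setup \ref{setup} with $\tilde q=0$.

The normal subgroup $K'$ acts trivially on $F$, and $\fd$ acts faithfully on every fiber of $\bigoplus_{i\leq r}\cV_i$. Since $\fg_0/\fd$ acts faithfully on $B$, the map $\fg_0\to\aut(\bV)$ is injective.

Conversely, let $v\in\aut(\bV)$. As $T_B$ is trivial and $F$ is compact, the underlying vector field of $v$ projects to a constant field on $B$. After subtracting an element of $\fg_0$, we may assume that it is tangent to the fibers. Then it is zero, because the fibers are isomorphic to $\widetilde Y$. So $v$ is a family of bundle endomorphisms.

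Restrict $v$ to the fiber $\widetilde Y$ over the base point of $B$. Its components $v_0,\ldots,v_r$ on the trivial bundles are constant, and are given by an element of $\Lie(\overline H)$. In particular, $v_2=0$. Every $a\in V_1$ lifts locally to a section $(a,b)$ of $\cF$. Since $v$ is compatible with \eqref{eqn:inclusion}, the pair $(v_1a,0)$ is a section of $\cF$. This means that $v_1a=0$ in $H^0(E,\cO_E(-E))=V_1$. Thus $v_1=0$, and $v$ vanishes on $\cF$. By \eqref{eqn:kernel}, $v$ agrees on this fiber with an element of $\fd$.

The same argument applies to all $K$-conjugates of $v$. Hence, over each point $z\in B$, the family $v$ agrees with a unique element $u(z)\in\fd$. The map $u\colon B\to\fd$ is holomorphic, and therefore constant. Thus $v\in\fd$, which completes the proof.
\end{proof}

When $\fg$ is the Lie superalgebra of an affine algebraic supergroup, the proof of Corollary \ref{coro:connected} gives a projective $X$ of even dimension one. This applies whenever $\fg_0$ is semisimple, for instance to the exceptional superalgebras $D(2,1;\alpha)$, $F(4)$ and $G(3)$. In general, non-algebraic supermanifolds cannot be avoided.

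\begin{example}
Let $\fg_0=\C$ act on $\fg_1=\C^2$ with weights $1$ and $\sqrt2$, and let $[\fg_1,\fg_1]=0$. The image of $\fg_0$ in $\End(\fg_1)$ is not the Lie algebra of an algebraic subgroup of $\GL(\fg_1)$. By Theorem \ref{thm:representability}, no proper supervariety has $\fg$ as its superalgebra of vector fields. By Theorem \ref{thm:Lie}, some compact supermanifold does.
\end{example}

\end{document}
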